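\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemm}{Lemma}[subsection]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
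\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\title{Equations and syzygies of Mukai scrolls over K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank two Mukai bundle of a general K3 surface of even genus $g\geq 8$
defines a threefold $X$ in $\PP_{g/2+1}$. In genus sixteen, Han showed that ten
quadrics define $X$ and give a double cover of $\PP_9$. We compute all the
graded Betti numbers of $X$ in every even genus. In particular, for $p\geq1$,
property $N_p$ holds if and only if $g\geq 6p+10$. We also prove that $X$ is cut
out as a scheme by quadrics for every surface of Picard rank one and even genus
$g\geq14$. This bound is optimal, and it extends Han's double cover to every
surface of Picard rank one and genus sixteen. The syzygies are obtained by
degeneration to a tangent developable, which also gives a criterion for $N_p$
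for Mukai bundles of any rank.
\end{abstract}

\section{Introduction}
Let $(S,h)$ be a primitively polarized complex K3 surface of genus $g=rs$, with
$r\geq2$ and $s\geq r+2$. If $\Pic(S)=\ZZ h$, or if $(S,h)$ is general, there is
a unique stable vector bundle $E$ of rank $r$ with $c_1(E)=h$ and $\chi(E)=r+s$
(cf.~\cite{Mu}, \cite[Ch.~10]{Hu}). It is called the Mukai bundle. The word
\emph{general} always refers to a dense Zariski open subset of the moduli space.

\begin{defi}
Put $W=H^0(E)$ and let $H$ be the tautological class of
$\PP(E^\vee)=\Proj(\Sym E)$. The \emph{Mukai scroll} $X$ is the image of
\[ |H|\colon\ \PP(E^\vee)\longrightarrow \PP(W^\vee)=\PP_{r+s-1}. \]
With $R=\bigoplus_{n\geq0}H^0(\Sym^nE)$, set
$K_{p,q}=\Tor_p^{\Sym W}(R,\CC)_{p+q}$ and $\beta_{p,q}=\dim K_{p,q}$.
Property $N_p$ means that $K_{i,q}=0$ for $i\leq p$ and $q\geq2$.
When $r=2$ we write $F$ for $E$ and $k$ for $s$.
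\end{defi}

Thus $N_1$ says that $X$ is projectively normal with ideal generated by
quadrics. In genus sixteen this scroll appeared in \cite{DHOV}. Using Mukai's
model of these surfaces and examples computed in Macaulay2, Han obtained the
following

\begin{theo*}[{\cite{Ha}}]
Let $(S,h)$ be general of genus $16$. Then $\PP(F^\vee)\simeq X\subset\PP_9$ is
defined by ten quadrics, and these give a rational map
$\PP_9\dashrightarrow\PP_9$ of degree $2$. Moreover $S=\PP_{16}\cap G(2,10)$ as
a scheme.
\end{theo*}

Meng \cite{Me1} builds on this result to describe the Hilbert square of $S$ as a
Debarre--Voisin variety, again for a general surface of genus sixteen. In
Section~2 we replace generality by a condition on the Picard group, and we find
the exact range of genera.

\begin{theo*}[Th.~\ref{thX}, Cor.~\ref{cordouble}, Th.~\ref{thS}]
Let $S$ be any K3 surface with $\Pic(S)=\ZZ h$ and genus $g=2k\geq8$.
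\begin{enumerate}[i)]
\item $X$ is isomorphic to $\PP(F^\vee)$ and $h^0(\cI_X(2))=\binom{k-3}{2}$.
\item These quadrics define $X$ as a scheme if and only if $g\geq14$.
\item For $g=16$ they give a rational map $\PP_9\dashrightarrow\PP_9$ of degree $2$.
\item $S=\PP_g\cap G(2,k+2)$ as a scheme.
\end{enumerate}
\end{theo*}

The proof uses extensions of stable sheaves, in the manner of Lazarsfeld
\cite{La} and Yoshioka \cite{Yo}; see also \cite{Me1,Me2}. For $g=8,10,12$,
compare iv) with Mukai's models, which are established in Picard rank one in
\cite{BKM}.

\medskip
Sections~3 and~4 are devoted to the minimal free resolution. We set
$\binom ab=0$ unless $0\leq b\leq a$, and
\begin{equation}\label{eqc}
 b_j=(3j-1)\binom{k-1}{j}-(2j+1)\binom kj+\binom{k+2}{j}.
\end{equation}
Our main result is the following

\begin{theo*}[Th.~\ref{thbetti}, Cor.~\ref{corNp}]
Let $(S,h)$ be general of genus $g=2k\geq8$. Then $X\subset\PP_{k+1}$ is
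projectively normal. Apart from $\beta_{0,0}=1$, its Betti numbers are
\begin{align*}
\beta_{p,1}&=b_{p+1} &&\text{if } 3p\leq k-2,\\
\beta_{p,2}&=\binom{2p+4-k}{k-p}-b_{p+2} &&\text{if } 3p\geq k-4,\\
\beta_{p,3}&=\binom{2p+6-k}{k-1-p},
\end{align*}
and zero in all other cases. For $p\geq1$, the threefold $X$ satisfies $N_p$ if
and only if $g\geq6p+10$.
\end{theo*}

So sixteen is the first genus in which quadrics generate the ideal of $X$. For
$k=8$ the formulas give the table that Han observed on random examples. The
vanishing part of the argument works in any rank.

\begin{theo*}[Th.~\ref{thrank}]
For $(S,h)$ general of genus $rs$, the Mukai scroll of rank $r$ satisfies $N_p$
if $s\geq(r+1)(p+2)-1$. Moreover $K_{p,1}=0$ if $s\leq(r+1)p+1$.
\end{theo*}

For $r=1$ these two inequalities are those of Voisin's theorem on Green's
conjecture \cite{V1,V2}. Following a suggestion of O'Grady and
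Buchweitz--Schreyer, that theorem was reproved in \cite{AFPRW} with the tangent
developable of a rational normal curve and Hermite reciprocity; see also
\cite{EL,Pa}. We borrow these two tools. What we add is a limit of the Mukai
bundle on the tangent developable, and the expression of its syzygies of degree
$j$ as the cohomology of a bundle of rank $j-1$ on $\PP_j$. No computer
calculation is used.

Section~5 contains examples and says what remains open.

\section{Equations in Picard rank one}
In this section $\Pic(S)=\ZZ h$.

\subsection{Stable sheaves}
For a sheaf $A$ write $v(A)=(\rk A,\deg A,\sigma(A))$, where $c_1(A)=(\deg A)h$
and $\sigma(A)=\chi(A)-\rk A$. Stable means torsion free and slope stable. A
stable sheaf is simple, so $\chi(A,A)\leq2$. By Riemann--Roch this reads
\begin{equation}\label{eqmukai}
 \rk A\cdot\sigma(A)\leq(g-1)(\deg A)^2+1 .
\end{equation}
Let $\delta$ be one of the two additive functions $\deg$ and $2\deg-\rk$. A
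torsion free sheaf with $\delta=1$ is stable if and only if all its nonzero
torsion free quotients have $\delta\geq1$. The first lemma is standard.

\begin{lemm}\label{lemample}
Every subsheaf of $E$ of colength at most $2$ has $h^1=h^2=0$, and those of
colength at most $1$ are globally generated. In particular $h^0(E)=r+s$ and $H$
is very ample.
\end{lemm}
\begin{proof}
A subsheaf $E'$ of colength $\ell\leq2$ is stable of degree one, so $h^2(E')=0$.
If $h^1(E')\neq0$, Serre duality gives a nonsplit extension
$0\to\OO_S\to A\to E'\to0$. A nonzero torsion free quotient of $A$ of degree
$\leq0$ would contain $\OO_S$ with finite colength. It would be equal to $\OO_S$
and split the extension. So $A$ is stable. But
$\rk A\cdot\sigma(A)=(r+1)(s+1-\ell)>g$, contradicting~\eqref{eqmukai}.

If $E'$ is not globally generated, it has a subsheaf of colength one with the
same sections, hence with $h^1\neq0$. This is impossible for $\ell\leq1$.
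Finally, if $Z\subset\PP(E^\vee)$ has length two, $E$ surjects onto the direct
image of $\OO_Z(H)$. The kernel has $h^1=0$, so $W\to H^0(\OO_Z(H))$ is onto.
\end{proof}

\begin{lemm}\label{lemtwo}
Let $\cE$ be an extension of two stable sheaves with $\delta=1$. If $\cE$ is not
stable, there is an exact sequence $0\to A_1\to\cE\to A_2\to0$ with $A_i$
stable, $\delta(A_i)=1$ and $\rk A_1\leq\rk A_2$. When $\delta=\deg$ we have
\begin{equation}\label{eqtwo}
 \rk A_1\cdot\rk A_2\cdot\sigma(\cE)\leq g\cdot\rk\cE .
\end{equation}
\end{lemm}
\begin{proof}
Every nonzero torsion free quotient of $\cE$ has $\delta\geq1$, since this
property is preserved by extensions. Let $A_1$ be a saturated stable subsheaf of
maximal slope. Then $A_2=\cE/A_1$ is nonzero and
$\delta(A_1)/\rk A_1\geq2/\rk\cE$. Hence $\delta(A_1)=\delta(A_2)=1$ and
$2\rk A_1\leq\rk\cE$. Quotients of $A_2$ are quotients of $\cE$, so $A_2$ is
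stable. For $\delta=\deg$, add the inequalities $\sigma(A_i)\leq g/\rk A_i$.
\end{proof}

\subsection{Equations of $X$ in $\PP_{k+1}$}
Until the end of Section~2 we take $r=2$ and $g=2k\geq8$. Let $M$ be the kernel
of $W\otimes\OO_S\to F$.

\begin{prop}\label{propmult}
Let $W'$ be either $W$, or a hyperplane of $W$ with $k\geq7$. Let $F'\subset F$
be the subsheaf it generates. Then $W'\otimes H^0(F')\to H^0(F'\otimes F')$ is
surjective.
\end{prop}
\begin{proof}
Put $w=\dim W'$. In both cases $w\geq6$ and $3(w-3)>2k$. By
Lemma~\ref{lemample} the colength $\ell$ of $F'$ is $1$ if $W'$ is the
hyperplane defined by a point of $X$, and $0$ otherwise.

Let $M'$ be the kernel of $W'\otimes\OO_S\to F'$. It is locally free of degree
$-1$ and has no sections. A reflexive subsheaf of degree $\geq0$ of a trivial
bundle is trivial, so $M'$ is stable. The sequence
\[ 0\to M'\otimes F'\to W'\otimes F'\to F'\otimes F'\to0 \]
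is exact because $M'\otimes F'$ is torsion free. It is therefore enough to show
that $H^1(M'\otimes F')=0$. By Serre duality, we must show that every extension
\[ 0\to M'^\vee\to\cE\to F'\to0 \]
splits. We have $v(F')=(2,1,k-\ell)$ and $v(M'^\vee)=(w-2,1,w-k+\ell)$, so
$v(\cE)=(w,2,w)$. As $w^2\geq12(w-3)>4g$, the sheaf $\cE$ is not stable
by~\eqref{eqmukai}.

Apply Lemma~\ref{lemtwo} with $\delta=\deg$. The rank $a$ of $A_1$ satisfies
$a\leq w/2$ and $a(w-a)\leq2k$, so $a\leq2$. Comparing slopes, $A_1$ is not
contained in $M'^\vee$. Hence $a=2$ and $A_1$ embeds in $F'$ with a finite
colength $c$. If $\ell=0$, then $\cE$ is locally free, so $A_1$ is reflexive and
$c=0$. If $\ell=1$, then \eqref{eqmukai} for $A_2$ gives $(k-1)(2+c)\leq2k$, and
again $c=0$. So $A_1$ splits the extension.
\end{proof}

The same argument gives a vanishing needed in Section~4.

\begin{lemm}\label{lemMh}
We have $h^1(M(h))=0$, hence $h^0(M(h))\leq\chi(M(h))=2k^2-4k+4$.
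\end{lemm}
\begin{proof}
An extension $0\to M^\vee\to\cE\to\OO_S(h)\to0$ has $v(\cE)=(k+1,2,2k+2)$, so it
is not stable. Here \eqref{eqtwo} gives $a(k+1-a)\leq k$, so $a=1$. Then
$A_1\simeq\OO_S(h)$ splits the extension.
\end{proof}

\begin{theo}\label{thX}
We have $X\simeq\PP(F^\vee)$ and $h^0(\cI_X(2))=\binom{k-3}{2}$. These quadrics
define $X$ as a scheme if and only if $k\geq7$.
\end{theo}
\begin{proof}
The first assertion is in Lemma~\ref{lemample}. The evaluation sequence of $F$
gives $H^2(F\otimes F)=0$ and $H^1(F\otimes F)=H^2(M\otimes F)$. The last group
is dual to $\Hom(F,M^\vee)$, which is zero by stability. So
$h^0(\Sym^2F)=6k-3$ by Riemann--Roch. By Proposition~\ref{propmult} the map
$\Sym^2W\to H^0(\Sym^2F)$ is onto, and its kernel has dimension
$\binom{k+3}{2}-(6k-3)=\binom{k-3}{2}$. For $k\leq6$ this is smaller than the
codimension $k-2$ of $X$.

Now let $k\geq7$. Take a point $u\in\PP_{k+1}$ and let $W'$ be the space of
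linear forms vanishing at $u$. Suppose $u\notin X$. By
Proposition~\ref{propmult} the space $W'\cdot W$ of quadrics through $u$
surjects onto $H^0(\OO_X(2))$. So $W'\cdot W+H^0(\cI_X(2))=\Sym^2W$, and some
quadric containing $X$ does not contain $u$.

Suppose $u\in X$, over the point $x\in S$. Locally $F'=\cI_x\oplus\OO_S$. The
image of $\Sym^2F'$ in $\Sym^2F$ is thus $\cI_x^2\oplus\cI_x\oplus\OO_S$, which
is the direct image of $\cI_{u|X}^2(2H)$. The kernel of $\Sym^2F'\to\Sym^2F$ has
finite length, so Proposition~\ref{propmult} gives a surjection
\[ \Sym^2W'\longrightarrow H^0(X,\cI_{u|X}^2(2H)). \]
Let $l$ be a linear form vanishing on the embedded tangent space of $X$ at $u$,
and choose $l_0\in W$ with $l_0(u)\neq0$. There is $q\in\Sym^2W'$ such that
$ll_0-q$ vanishes on $X$. The differential of this quadric at $u$ is $l_0(u)\,l$.

So the base scheme of $|\cI_X(2)|$ has the same points and the same tangent
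spaces as its smooth subscheme $X$. It is therefore equal to $X$.
\end{proof}

\subsection{The double cover in genus sixteen}
\begin{coro}\label{cordouble}
If $g=16$, the system $|\cI_X(2)|$ defines a morphism of degree $2$ from the
blow-up of $\PP_9$ along $X$ onto $\PP_9$.
\end{coro}
\begin{proof}
Once the base scheme is known, Han's computation applies. By
\cite[Prop.~4.4]{Fu} the degree is $2^9-\int_X(1+2H)^9(1+H)^{-10}c(T_X)$. If
$\lambda$ is the class of a ruling, the integrand is
\[ (1+8H+19H^2+2H^3)(1+2H-h)(1+24\lambda). \]
As $H^3=21$, $H^2h=30$ and $H\lambda=1$, the integral is $42+228+240=510$.
\end{proof}

\subsection{Equations of $S$ in $\PP_g$}
By Proposition~\ref{propmult} the map $\wedge^2W\to H^0(\OO_S(h))$ is onto. As
$h$ is very ample, $F$ embeds $S$ in $G=G(2,W^\vee)$, and the image spans a
$\PP_g$.

\begin{theo}\label{thS}
For $g=2k\geq8$ we have $S=\PP_g\cap G$ as a scheme.
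\end{theo}
\begin{proof}
A point of $G$ is a subspace $W'\subset W$ of dimension $k$. Let $J$ be the ideal
of the common zeros of $W'$ on $S$, and $\ell$ its colength. Either $J=\OO_S$,
or $[W']$ is a point $x$ of $S$ and $J=\cI_x$. The wedge product gives an exact
sequence
\[ 0\to\cK\to W'\otimes F\to J(h)\to0 \]
with $\cK$ locally free. We claim that $H^1(\cK\otimes J)=0$.

Take $\delta=2\deg-\rk$. A saturated stable subsheaf of $\cK$ with $\delta\geq0$
has a nonzero map to $F$, so it is isomorphic to $F$. But $\Hom(F,\cK)$ is the
kernel of the inclusion $W'\to\Hom(F,\OO_S(h))=W$, so there is no such subsheaf.
As $\delta(\cK)=-1$, the bundle $\cK$ is stable. Hence $P=\cK^\vee(h)$ is stable,
with $\delta(P)=1$ and $v(P)=(2k-1,k,k^2-1+\ell)$.

By Serre duality, the claim says that every extension
\[ 0\to P\to\cE\to J(h)\to0 \]
splits. The vector $v(\cE)=(2k,k+1,k^2+2k-1)$ violates~\eqref{eqmukai}, so
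Lemma~\ref{lemtwo} applies. If $A_i$ has rank $a_i$, its degree is $(a_i+1)/2$.
So $a_i$ is odd, and \eqref{eqmukai} becomes
\[ \sigma(A_i)\leq\frac{(2k-1)(a_i+2)}{4}+\frac{2k+3}{4a_i}. \]
Adding these two inequalities and using $a_1+a_2=2k$, we get $a_1a_2\leq2k+3$.
Since $3(2k-3)>2k+3$, this forces $a_1=1$. Comparing slopes, $A_1$ embeds in
$J(h)$ with a finite colength $c$. If $\ell=0$, then $A_1$ is reflexive and
$c=0$. If $\ell=1$, then $v(A_2)=(2k-1,k,k^2+c)$ and \eqref{eqmukai} gives
$c=0$. The claim is proved.

The kernel of $J\otimes J\to J^2$ has finite length, so the claim implies that
\[ W'\otimes H^0(F\otimes J)\longrightarrow H^0(J^2(h)) \]
is onto. If $J=\OO_S$, the linear forms $W'\wedge W$, which vanish at $[W']$,
restrict onto all linear forms on $\PP_g$. So $[W']\notin\PP_g$. If $J=\cI_x$,
the space $\wedge^2W'$ of equations of the embedded tangent space of $G$
restricts onto the space of equations of the tangent plane of $S$. So
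$\PP_g\cap G$ has the same points and the same tangent spaces as $S$.
\end{proof}

The bound is optimal, because $\PP_6\cap G(2,5)$ has dimension at least three.

\section{Mukai bundles on the tangent developable}
We return to arbitrary $r\geq2$, $s\geq r+2$ and $g=rs$. Denote by
$U_n=H^0(\OO_{\PP_1}(n))$ the space of polynomials of degree at most $n$.

\subsection{Construction}\label{secconstr}
Put $d=r+s-1$ and $W=U_d$, with variable $z$. For $1\leq c\leq d$ let
$M_c\subset W\otimes\OO_{\PP_1}$ be the subbundle of forms vanishing to order $c$
at the given point:
\[ M_{c,t}=(t-z)^c\,U_{d-c},\qquad M_c\simeq U_{d-c}\otimes\OO_{\PP_1}(-c). \]
The map $t\mapsto M_{r,t}$ from $\PP_1$ to $G(s,W)$ is $SL_2$-equivariant and has
degree $rs=g$. Its image is therefore a rational normal curve $C$ spanning a
$\PP_g$. Its derivative $M_{r,t}\to W/M_{r,t}$ has kernel $M_{r+1,t}$ and image
$M_{r-1,t}/M_{r,t}$. So the tangent line of $C$ at $t$ is the pencil
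\begin{equation}\label{eqpencil}
 \{\mu\in G(s,W):\ M_{r+1,t}\subset\mu\subset M_{r-1,t}\}.
\end{equation}
In particular the tangent developable $T\subset\PP_g$ of $C$ lies in $G(s,W)$.

\begin{defi}
Let $0\to M\to W\otimes\OO_T\to E\to0$ be the restriction to $T$ of the
tautological sequence. The bundle $E$ has rank $r$ and determinant $\OO_T(1)$.
\end{defi}

We recall the structure of $T$ (cf.~\cite{AFPRW,EL}). It is the variety of binary
forms $l^{g-1}l'$, with $l,l'$ linear. Its normalization
$\nu\colon\widetilde T=\PP_1\times\PP_1\to T$ is bijective, sends the diagonal to
$C$, and satisfies $\nu^*\OO_T(1)=\OO(g-1,1)$. The fibers of the first projection
$\pi$ are the lines~\eqref{eqpencil}.

In an affine chart $\nu$ is given by $x_i=t^i+iyt^{i-1}$ for $1\leq i\leq g$. In
the coordinates $x=t+y$ and $y$, no $x_i$ has a term linear in $y$, and
\[ x_1=x,\qquad x_2=x^2-y^2,\qquad x_3=x^3-3xy^2+2y^3. \]
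So $\OO_T=\CC[x,y^2,y^3]$ on this chart, and $T$ is locally the product of a line
and a cusp. The map $\CC[x,y]\to\CC[x,y]/\CC[x,y^2,y^3]$ is a derivation with
values in a line bundle on $C$, and it sends $t$ to a generator. We get an exact
sequence of $\OO_T$-modules
\begin{equation}\label{eqcusp}
 0\to\OO_T\to\nu_*\OO_{\widetilde T}\xrightarrow{\ D\ }\omega_C\to0,
\end{equation}
in which $D$ is the usual differential on functions pulled back by $\pi$.

It follows that $h^1(\OO_T)=0$ and $H^2(\OO_T)=H^1(\omega_C)=\CC$. So $\omega_T$
has a nonzero section. The conductor is twice the diagonal, so $\nu^*\omega_T$ is
trivial, and hence $\omega_T\simeq\OO_T$. After a twist by $\OO_T(1)$, the map $D$
induces a nonzero equivariant map $U_{g-1}\otimes U_1\to U_{g-2}$. This map is
onto, so $h^1(\OO_T(1))=0$.

\subsection{Koszul cohomology}
Let $Y$ be an integral projective surface with $h^1(\OO_Y)=0$ and $h^2(\OO_Y)=1$,
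and let $0\to M\to W\otimes\OO_Y\to E\to0$ be any exact sequence of vector
bundles. The groups $K_{p,q}$ are defined as in the introduction. Consider the
natural maps
\[ \theta_j\colon H^2(\wedge^jM)\longrightarrow\wedge^jW\otimes H^2(\OO_Y). \]

\begin{lemm}\label{lemkoszul}
The following conditions are equivalent.
\begin{enumerate}[i)]
\item $W=H^0(E)$, and $E$ and $\Sym^2E$ have no higher cohomology.
\item $h^0(M)=h^1(M)=0$, $\theta_1$ is bijective and $\theta_2$ is surjective.
\end{enumerate}
If they hold, then for all $j\geq1$ the bundle $\Sym^jE$ has no higher
cohomology,
\[ K_{j-1,1}=H^1(\wedge^jM),\qquad K_{j-2,2}=\ker\theta_j,\qquad
   K_{j-3,3}=\operatorname{coker}\theta_j, \]
and $K_{j-q,q}=0$ for the other values of $q$.
\end{lemm}
\begin{proof}
The conditions on $E$ are equivalent to those on $M$ and $\theta_1$. Assume them.
The right resolution of $\wedge^jM$ by the bundles $\wedge^{j-a}W\otimes\Sym^aE$
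gives a spectral sequence
\[ \mathsf E_1^{a,b}=\wedge^{j-a}W\otimes H^b(\Sym^aE)\Longrightarrow
   H^{a+b}(\wedge^jM). \]
Its row $b=0$ is the Koszul complex of $R$ in degree $j$, and $\theta_j$ is its
edge map.

Let $j\geq2$ and suppose that $\Sym^aE$ has no higher cohomology for $0<a<j$.
Outside the row $b=0$, only $\mathsf E^{0,2}$, $\mathsf E^{j,1}$ and
$\mathsf E^{j,2}$ can be nonzero. The last two have total degree at least $3$, so
they do not survive. The only differential that can reach them is
$\mathsf E^{0,2}\to\mathsf E^{2,1}$, when $j=2$. Thus
$H^1(\Sym^2E)=\operatorname{coker}\theta_2$ and $H^2(\Sym^2E)=0$. This proves the
equivalence, and the vanishing for all $j$ follows by induction. The one
remaining differential $\mathsf E_3^{0,2}\to\mathsf E_3^{3,0}$ gives the
formulas.
\end{proof}

Fix $j\geq1$. Let $\Gamma=\CC[a_0,\dots,a_j]$ be the coordinate ring of
$\PP_j=\PP(U_j)$, and let $f=\sum a_it^i$. For $q\in U_{rj}$ the polynomial
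$rf'q-fq'$ has degree at most $(r+1)j-2$. At each point of $\PP_j$, it is zero
exactly when $q/f^r$ is constant. So we have an exact sequence of vector bundles
on $\PP_j$
\begin{equation}\label{eqQ}
0\to\OO(-r-1)\xrightarrow{f^r}U_{rj}\otimes\OO(-1)
 \xrightarrow{rf'q-fq'}U_{(r+1)j-2}\otimes\OO\to Q\to0,
\end{equation}
where $Q$ has rank $j-1$ and determinant $\OO(r(j-1))$. Related complexes
attached to powers of binary forms are studied in \cite{RSWY}.

\begin{prop}\label{propQ}
The bundle $E$ on $T$ satisfies the conditions of Lemma~\ref{lemkoszul}, and
\[ K_{j-q,q}\simeq H^{q-1}\big(\PP_j,Q^\vee(s-j-1)\big)\qquad(j\geq1,\ q=1,2,3). \]
\end{prop}
\begin{proof}
By~\eqref{eqpencil}, $\nu^*M$ contains $\pi^*M_{r+1}$, and the quotient is a line
bundle of degree $-1$ on the fibers of $\pi$. Hence
$R\pi_*\nu^*\wedge^jM=\wedge^jM_{r+1}$. Tensor \eqref{eqcusp} with
$\wedge^jM\subset\wedge^jW\otimes\OO_T$. The map induced by $D$,
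\[ \wedge^jM_{r+1}\longrightarrow\wedge^jM_r\otimes\omega_{\PP_1}, \]
is the differentiation of functions of $t$ with values in $\wedge^jW$. Neither
bundle has sections. So $H^0(\wedge^jM)=0$, and the spaces $H^1(\wedge^jM)$,
$\ker\theta_j$ and $\operatorname{coker}\theta_j$ are the three cohomology groups
of the complex
\begin{equation}\label{eqthree}
H^1(\wedge^jM_{r+1})\to H^1(\wedge^jM_r\otimes\omega_{\PP_1})\to
\wedge^jW\otimes H^1(\omega_{\PP_1}).
\end{equation}

We rewrite it by Hermite reciprocity. An element of $\wedge^jU_n$ is an
alternating polynomial in $z_1,\dots,z_j$. Its quotient by the Vandermonde
determinant is a polynomial of degree at most $n+1-j$ in the coefficients of
$f=\prod(t-z_i)$. After homogenization this gives
$\wedge^jU_n\simeq\Gamma_{n+1-j}$. Put $m=r+s-j$. Then $\wedge^jW=\Gamma_m$, and
the inclusion of $\wedge^jM_c$ becomes
\[ f^c\colon\ \Gamma_{m-c}\otimes\OO_{\PP_1}(-cj)\longrightarrow
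   \Gamma_m\otimes\OO_{\PP_1}. \]
By Serre duality on $\PP_1$, the complex \eqref{eqthree} takes the form
\begin{equation}\label{eqthreebis}
U_{(r+1)j-2}^\vee\otimes\Gamma_{m-r-1}\to U_{rj}^\vee\otimes\Gamma_{m-r}\to\Gamma_m,
\end{equation}
and the second map is contraction with $f^r$. To compute the first one, represent
a class by a Laurent polynomial $\psi(t)$ with coefficients in $\Gamma_{m-r-1}$.
We have $(f^{r+1}\psi)'=f^r\big((r+1)f'\psi+f\psi'\big)$, and for $q\in U_{rj}$
\[ \Res_{0}\ q\big((r+1)f'\psi+f\psi'\big)\,dt=\Res_0\ (rf'q-fq')\,\psi\,dt. \]
So \eqref{eqthreebis} is the complex of global sections of the right resolution
of $Q^\vee(m-r-1)$ dual to~\eqref{eqQ}. As $m-r-1=s-j-1\geq-j$, the terms of this
resolution have no higher cohomology. Hence \eqref{eqthreebis} computes the
cohomology of $Q^\vee(s-j-1)$.

For $j=1$ we have $Q=0$. For $j=2$ we get $\OO_{\PP_2}(s-r-3)$, which has $h^2=0$.
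So condition ii) of Lemma~\ref{lemkoszul} holds, and the proposition follows.
\end{proof}

\subsection{Vanishing}
\begin{prop}\label{propvanish}
On $T$ we have, for $j\geq2$:
\begin{enumerate}[i)]
\item $K_{j-1,1}=0$ if $s\leq(r+1)j-r$;
\item $K_{j-2,2}=K_{j-3,3}=0$ if $s\geq(r+1)j-1$;
\item $K_{j-3,3}=0$ if $r+s-j>(r-1)(j+2)/2$.
\end{enumerate}
\end{prop}
\begin{proof}
From the rank and the determinant of $Q$ we get
\[ Q^\vee(s-j-1)\simeq(\wedge^{j-2}Q)(e),\qquad e=s-(r+1)j+r-1. \]
Let $\cA$ be the cokernel of the first map of~\eqref{eqQ}. The bundle
$\wedge^{j-2}Q$ has a left resolution whose $i$-th term, for $0\leq i\leq j-2$,
is a sum of copies of $\Sym^i\cA$. We also have exact sequences
\[ 0\to\Sym^{i-1}U_{rj}\otimes\OO(-i-r)\to\Sym^iU_{rj}\otimes\OO(-i)\to
   \Sym^i\cA\to0. \]
If $e<0$, they give $H^i((\Sym^i\cA)(e))=0$ for $0\leq i\leq j-2$. So
$(\wedge^{j-2}Q)(e)$ has no sections, which is i). If $e\geq r-2$, all the line
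bundles involved have degree at least $-j$ after the twist by $\OO(e)$. So
$(\wedge^{j-2}Q)(e)$ has no higher cohomology, which is ii).

For iii) we use the monomials of Feigin and Stoyanovsky \cite{FS}. By
\eqref{eqthreebis} we have $K_{j-3,3}=(\Gamma/I)_{r+s-j}$, where $I$ is generated
by the coefficients of $f^r$. Give $a_i$ the weight $i^2$. For $0\leq c\leq r$,
the monomial $a_i^{r-c}a_{i+1}^c$ is the unique term of least weight in the
coefficient of $t^{ri+c}$. So $\Gamma/I$ is spanned by the monomials
$\prod a_i^{n_i}$ with $n_i+n_{i+1}\leq r-1$ for all $i$. Their degree is at most
$(r-1)(j+2)/2$.
\end{proof}

\subsection{Smoothing}
The surface $T$ is known as a degenerate K3 surface (cf.~\cite{AFPRW,Pa}). We
need to control the polarization and the bundle, so we give a complete argument.

\begin{prop}\label{propsmooth}
There is a flat family of surfaces in $\PP_g$ over a smooth irreducible variety
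$B$, together with a vector bundle of determinant $\OO(1)$, with the following
properties. One fiber is $(T,E)$. The general fiber is a primitively polarized K3
surface of genus $g$ with its Mukai bundle of rank $r$. These surfaces dominate
the moduli space.
\end{prop}
\begin{proof}
\emph{The surface.} Let $\cN$ be the normal bundle of the local complete
intersection $T\subset\PP_g$. The Euler sequence gives an exact sequence
\[ 0\to\cD\to\OO_T(1)^{g+1}\to\cN\to\cT^1\to0, \]
where $\cT^1=\mathcal Ext^1(\Omega^1_T,\OO_T)$.

The action of $GL_2$ on the cone over $T$ gives a map
$\mathfrak{gl}_2\to H^0(\cD)$. These sections generate $\cD$ on $T\smallsetminus C$,
because the forms $l^{g-1}l'$ with $l,l'$ independent make up a single orbit. A
morphism $\cD\to\OO_T$ is thus determined by a linear form on $\mathfrak{gl}_2$.
This form vanishes on the stabilizer of each point of the orbit, hence on all
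conjugates of $\operatorname{diag}(1,1-g)$. These span $\mathfrak{gl}_2$, since
this matrix is not scalar and has nonzero trace. So $\Hom(\cD,\OO_T)=0$, and
$H^2(\cD)=0$ by duality.

In the chart of \S\ref{secconstr} the equation of $T$ is $\eta^2=\xi^3$, with
$\xi=y^2$ and $\eta=y^3$, and $\cT^1\simeq\OO_T/(\xi^2,\eta)$. So $\cT^1$ is an
extension of two equivariant line bundles on $C$, locally generated by the
classes of $1$ and $\xi$. Consider the torus which gives weight one to $t$, $x$
and $y$. The equation has weight $6$, so these two classes have weights $-6$ and
$-4$, like $\partial_t^{\otimes6}$ and $\partial_t^{\otimes4}$. Hence the two
line bundles are $\OO_{\PP_1}(12)$ and $\OO_{\PP_1}(8)$. In particular $\cT^1$ is
globally generated and $H^1(\cT^1)=0$.

Since $H^1(\OO_T(1))=H^2(\cD)=0$, we obtain that $H^1(\cN)=0$ and that
$H^0(\cN)\to H^0(\cT^1)$ is onto. So the Hilbert scheme is smooth at $[T]$. At
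each point of $C$, some first order deformation adds a unit to the local
equation, so the universal family is smooth along $T$. By generic smoothness, the
general fiber over a small irreducible neighborhood $B$ of $[T]$ is smooth. As
$h^1(\OO_T)=0$ and $\omega_T\simeq\OO_T$, it is a K3 surface. Its hyperplane class
$h$ has square $2g-2$. Small deformations of $(S,h)$ are embedded deformations,
because $h^1(\OO_S(h))=0$.

\emph{The polarization.} The graph of the antipodal map of $\PP_1$ is a sphere in
the smooth locus $T\smallsetminus C$, on which $\OO(g-1,1)$ has degree $g-2$. It
can be moved into the nearby fibers. If $h$ is divisible by $n$, then $n$ divides
$g-2$ and $n^2$ divides $g-1$. So $h$ is primitive, and $B$ dominates the
irreducible moduli space of primitively polarized surfaces.

\emph{The bundle.} An endomorphism of $E$ induces an endomorphism of $W=H^0(E)$
which preserves $M_r$. Now $M_{c+1}$ is the kernel of the derivative
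$M_c\to(W/M_c)\otimes\omega_{\PP_1}$, so $M_{r+1},\dots,M_d$ are preserved too.
All the forms $(t-z)^d$ are then eigenvectors, and the endomorphism is scalar.
By duality, the bundle of traceless endomorphisms of $E$ has $h^2=0$. So there is
no obstruction to deforming $E$ with determinant $\OO(1)$, and $E$ extends to the
family after we replace $B$ by an \'etale neighborhood of $[T]$.

Shrink $B$ so that on each fiber the bundle is globally generated and satisfies
condition i) of Lemma~\ref{lemkoszul}, with $h^0=r+s$. On a fiber of Picard rank
one, a nonzero torsion free quotient of degree $\leq0$ would be trivial,
contradicting $h^2=0$. So the bundle is stable on such a fiber, and hence on the
general one. It is the Mukai bundle.
\end{proof}

\section{Syzygies of $X$}
\subsection{Arbitrary rank}
Lemma~\ref{lemkoszul} applies to every fiber over $B$. So $K_{p,q}=0$ when
$q\geq4$ or $p+q>r+s$, and the Koszul complexes form complexes of vector bundles
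on $B$. The numbers $\beta_{p,q}$ are therefore upper semicontinuous, and
\begin{equation}\label{eqeuler}
 \beta_{j-1,1}-\beta_{j-2,2}+\beta_{j-3,3}
\end{equation}
is constant, equal to the Euler characteristic of~\eqref{eqthreebis}. In
particular, \emph{Proposition~\ref{propvanish} also holds for the Mukai bundle of
a general K3 surface.}

\begin{theo}\label{thrank}
Let $(S,h)$ be general of genus $rs$, with $r\geq2$ and $s\geq r+2$. If
$s\geq(r+1)(p+2)-1$, then $X$ satisfies $N_p$. If $s\leq(r+1)p+1$, then
$K_{p,1}=0$.
\end{theo}
\begin{proof}
The second assertion is Proposition~\ref{propvanish}~i) with $j=p+1$. For the
first one, ii) gives $K_{i,2}=0$ for $i\leq p$ and $K_{i,3}=0$ for $i<p$. For
$j=p+3$ we have $r+s-j\geq rj-2>(r-1)(j+2)/2$, so iii) gives $K_{p,3}=0$.
\end{proof}

\subsection{The third row in rank two}
From now on $r=2$ and $s=k\geq4$. The groups $K_{j-2,2}$ and $K_{j-3,3}$ can both
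be nonzero on $T$, so semicontinuity does not determine them on $S$. We show that
they do not cancel. The argument is a case of Drinfeld's deformation principle
for Koszul algebras (cf.~\cite[Ch.~6]{PP}), which we prove directly.

\begin{prop}\label{propthird}
For $(S,h)$ general, $\beta_{p,3}=\binom{2p+6-k}{k-1-p}$.
\end{prop}
\begin{proof}
Put $V=W^\vee$, $j=p+3$ and $m=k+2-j$. For a subspace $L\subset\wedge^2V$ of
dimension $2k+1$, let $A(L)$ be the quotient of the exterior algebra of $V$ by the
ideal generated by $L$. For a fiber $Y$ over $B$, let $L_Y$ be the span of the
lines $\wedge^2F_y^\vee$, $y\in Y$. After shrinking $B$, this is the space
$H^0(\OO_Y(1))^\vee$, of dimension $2k+1$.

The transpose of $\theta_j$ is the restriction $\wedge^jV\to H^0(\wedge^jM^\vee)$,
so the image of $\theta_j$ is the span of the subspaces $\wedge^jM_y$. The
isomorphism $\wedge^jW\simeq\wedge^mV$ takes $\wedge^jM_y$ to
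$(\wedge^2F_y^\vee)\wedge(\wedge^{m-2}V)$. Hence
\[ K_{p,3}\simeq A(L_Y)_m. \]
Let $\Sigma\subset G(2k+1,\wedge^2V)$ be the closure of the set of all the $L_Y$,
for all identifications of $H^0(Y,F)$ with $W$. It is irreducible and
$GL(V)$-invariant. We must show that $\dim A(L)_m=\binom{k+4-2m}{m}$ for general
$L\in\Sigma$.

\emph{A monomial point of $\Sigma$.} Let $e_0,\dots,e_{k+1}$ be the basis of $V$
dual to the powers of $z$, and let $\gamma=\sum t^ie_i$. Then $L_T$ is spanned by
the coefficients of
\[ \gamma\wedge\gamma'=\sum_{a<b}(b-a)\,t^{a+b-1}e_a\wedge e_b. \]
Apply $e_i\mapsto\tau^{i^2}e_i$ and let $\tau$ tend to zero. The limit
$L_0\in\Sigma$ is spanned by the monomials $e_i\wedge e_{i+1}$ and
$e_i\wedge e_{i+2}$. A basis of $A(L_0)$ is given by the monomials whose indices
differ pairwise by at least $3$. So $\dim A(L_0)_m=\binom{k+4-2m}{m}$.

\emph{Degree three.} Let $Y$ be a smooth fiber of Picard rank one. The dual of
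$A(L_Y)_3$ is the kernel of $\wedge^3W\to W\otimes H^0(\OO_Y(h))$. As
$\wedge^3F=0$, this map takes values in $H^0(M(h))$. By Lemma~\ref{lemMh},
\[ \dim A(L_Y)_3\geq\binom{k+2}{3}-(2k^2-4k+4)=\binom{k-2}{3}=\dim A(L_0)_3. \]
This inequality is a closed condition, so it holds on all of $\Sigma$. Hence the
multiplication $V\otimes L\to\wedge^3V$ has constant rank near $L_0$.

\emph{All degrees.} Choose a smooth curve mapping to $\Sigma$ whose image contains
$L_0$ and a general point. Let $\mathfrak o$ be its local ring at a point above
$L_0$, with uniformizer $\tau$. Lift the monomial basis $(\mu_i)$ of $L_0$ to a
basis $(\rho_i)$ of the tautological subbundle over $\mathfrak o$.

By the multigrading of the exterior algebra, the relations among the $\mu_i$ are
generated by those of degree three and by the relations
$\mu_i\mu_{i'}-\mu_{i'}\mu_i=0$. The former lift to relations among the $\rho_i$,
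because the rank in degree three is constant. The latter lift because two-forms
commute. So every relation lifts.

Suppose that $\tau\alpha=\sum c_i\rho_i$ in $\mathfrak o\otimes\wedge^\bullet V$.
Modulo $\tau$, the $c_i$ give a relation among the $\mu_i$. After subtracting a
lift of it, all the $c_i$ are divisible by $\tau$, so $\alpha$ lies in the ideal
$(\rho_i)$. The quotient by this ideal is therefore torsion free over
$\mathfrak o$, and its generic fiber has the same Hilbert function as $A(L_0)$.
\end{proof}

\subsection{The Betti table}
\begin{theo}\label{thbetti}
Let $(S,h)$ be general of genus $2k\geq8$. Then $X$ is projectively normal, and
its Betti numbers are those stated in the introduction.
\end{theo}
\begin{proof}
For $r=2$ the Euler characteristic \eqref{eqeuler} is the number $b_j$
of~\eqref{eqc}, and $b_1=0$. Cases i) and ii) of Proposition~\ref{propvanish} now
cover every $j\geq2$. If $k\geq3j-1$, then $\beta_{j-2,2}=\beta_{j-3,3}=0$, so
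$\beta_{j-1,1}=b_j$. If $k\leq3j-2$, then $\beta_{j-1,1}=0$, so
$\beta_{j-2,2}=\beta_{j-3,3}-b_j$. The third row is given by
Proposition~\ref{propthird}. Finally $\beta_{0,3}=0$, and $\beta_{0,2}=0$ by
Proposition~\ref{propmult}. So $R$ is the homogeneous coordinate ring of $X$.
\end{proof}

\begin{coro}\label{corNp}
For $p\geq1$, the threefold $X$ satisfies $N_p$ if and only if $g\geq6p+10$.
\end{coro}
\begin{proof}
If $k\geq3p+5$, apply Theorem~\ref{thrank}. If $k=4$, no quadric contains $X$, so
$N_1$ fails. Suppose $5\leq k\leq3p+4$. Then $k$ is $3j-2$, $3j-3$ or $3j-4$ for
some $j$ with $3\leq j\leq p+2$. Expanding \eqref{eqc} gives
\[ b_j=-\frac{(j-1)\,\varphi(j)}{k(k+1)(k+2)}\binom{k+2}{j}, \]
where $\varphi(j)$ is respectively $j(j-2)$, $(j-2)(5j-3)$ or $9j^2-32j+24$. These
are positive for $j\geq3$. So $\beta_{j-2,2}\geq-b_j>0$ and $N_p$ fails.
\end{proof}

\section{Examples and open questions}
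\subsection{Small genera}
\begin{exam}
For $g=16$ and $g=18$, Theorem~\ref{thbetti} gives the following tables, with $p$
indexing the columns and $q$ the rows.
\[
\begin{array}{c|cccccccc}
g=16&0&1&2&3&4&5&6&7\\ \hline
0&1&.&.&.&.&.&.&.\\
1&.&10&8&.&.&.&.&.\\
2&.&.&35&70&36&.&.&.\\
3&.&.&.&1&20&28&10&1
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
g=18&0&1&2&3&4&5&6&7&8\\ \hline
0&1&.&.&.&.&.&.&.&.\\
1&.&15&25&.&.&.&.&.&.\\
2&.&.&34&140&154&55&.&.&.\\
3&.&.&.&.&5&35&36&11&1
\end{array}
\]
The first one agrees with the computation in \cite{Ha}. For $g=14$ we find
$\beta_{1,1}=6$ and $\beta_{1,2}=1$. So six quadrics define $X\subset\PP_8$ as a
scheme, but its ideal needs one more generator, a cubic.
\end{exam}

When $g=6p+10$, a curve section of $X$ has degree $9p+12$ in $\PP_{3p+4}$. These
are the numerical data of the Koszul divisors studied by Farkas \cite{Fa}.

\subsection{What remains open}
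The results of Section~2 hold for every surface of Picard rank one. Those of
Section~4, including the generation of the homogeneous ideal by quadrics, are
proved only for a general surface. We do not know whether the Betti table can
jump on a surface of Picard rank one. For $r\geq3$, we do not know whether the
bound for $N_p$ in Theorem~\ref{thrank} is optimal.

\end{document}
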